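\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\par\noindent{\em #1.} }{\hfill QED\par\medskip}

\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cC}{{\cal C}}
\newcommand{\fin}{_{\rm fin}}
\newcommand{\Var}{{\sf V}}
\newcommand{\Lat}{{\sf L}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\End}{\operatorname{End}}

\title{Least atomic extensions of modular ortholattices:\\
Generic representation and equational theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every modular ortholattice has an atomic extension which lies in the variety
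of each of its atomic extensions. Consequently, the varieties of modular
ortholattices generated by their finite dimensional members are closed under
arbitrary intersections. The extension comes from representations over free
skew fields.
\end{abstract}

\section{Introduction}

By results of Frink \cite{Fr} and J\'onsson \cite{J54}, a complemented modular
lattice can be embedded into an atomic one without losing any identity.
Herrmann and Roddy \cite{HR99} took up the corresponding question for modular
ortholattices (MOLs). Their main theorem says that an MOL has an atomic
extension if and only if it has a geometric representation, if and only if it
is {\em proatomic}, that is, a member of the variety generated by the finite
dimensional MOLs. They later proved a version relative to any given variety
\cite{HR14}. Herrmann and Semenova \cite{HS} and Herrmann and Niemann \cite{HN}
related it to representations of $*$-regular rings, and Herrmann \cite{H10}
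treated the projection lattices of finite von Neumann factors.

These results do not compare the different atomic extensions of a given MOL.
Such extensions may be coordinatized by unrelated division rings, and an
identity which holds in one of them may fail in another. We show that there is
always a best one.

\begin{theorem}\label{main}
Every MOL $L$ has an atomic MOL-extension $L^+$ such that the following are
equivalent for each variety $\cV$ of MOLs.
\begin{itemize}
\item[(1)] $L$ is in the variety generated by the finite dimensional members of $\cV$.
\item[(2)] $L$ has an atomic extension in $\cV$.
\item[(3)] $L^+\in\cV$.
\end{itemize}
\end{theorem}
In other words, $L^+$ satisfies every identity which holds in at least one
atomic extension of $L$. There is no finiteness hypothesis on $L$ and no
restriction on the characteristic.

\begin{corollary}\label{meet}
Any intersection of MOL-varieties generated by their finite dimensional members
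is generated by its finite dimensional members. Thus these varieties form a
complete sublattice of the lattice of all MOL-varieties.
\end{corollary}

The equivalence of (1) and (2) is that of \cite{HR14}. The theorem implies that
all MOLs are proatomic, but this needs only the construction in Section 3. The
substance of the paper is the implication from (2) to (3).

The essential case is the lattice of a simple $*$-regular ring $R$ with center
$F$. We let $R$ act on $R\otimes_F D$, where $D$ is the free skew field
generated by the vector space $R$, and prove that this space satisfies the
identities of every other inner product space on which $R$ acts. The proof uses
the rank theory of linear matrices \cite{Co,FR,IQS} and a solvability criterion
for systems of quadratic equations over simple $*$-regular rings
(Theorem~\ref{alt}).

The best conceivable statement would be that $L^+$ lies in the variety of $L$
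itself. In view of Theorem~\ref{main}, this is equivalent to the question in
\cite[Problem 6]{H24} whether every variety of MOLs is generated by its finite
dimensional members. We neither prove nor disprove it. Two special cases are
obtained in Section 5.4, and the remaining obstacle is described in the last
section. For background see \cite{HR99,Go,Co}.

\section{MOLs, rings, and linear matrices}

\subsection{Varieties of MOLs}

We write $\Var(L)$ for the variety generated by $L$, and $\cV\fin$ for the
variety generated by the finite dimensional (that is, finite height) members of
$\cV$. An {\em orthoimplication} is a formula
\[ x_1\perp x_2\ \wedge\ \dots\ \wedge\ x_{2n-1}\perp x_{2n}\ \rightarrow\
f(x_1,\dots,x_{2n})=0 \]
with a lattice term $f$. Parts (i) and (ii) below are in
\cite[Section 4.1]{HR99}, and (iii) is in \cite{HR14}.

\begin{theorem}\label{known}
\begin{itemize}
\item[(i)] Within MOLs, every identity is equivalent to an orthoimplication.
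\item[(ii)] Every variety of MOLs is generated by its simple members.
\item[(iii)] An MOL is in $\cV\fin$ if and only if it has an atomic extension in $\cV$.
\end{itemize}
\end{theorem}

\subsection{Coordinatization and representation}

Rings have a unit. A ring $S$ with involution is {\em $*$-regular} if it is von
Neumann regular and $a^*a=0$ implies $a=0$. Then each principal one-sided ideal
is generated by a projection, and each $a$ has a Moore--Penrose inverse $a^+$,
which commutes with all elements commuting with $a$ and $a^*$. The principal
right ideals form an MOL $\Lat(S)$ in which $aS\perp bS$ means $a^*b=0$.
Products, regular $*$-subrings, and homomorphic images of $*$-regular rings are
$*$-regular, and they give rise to products, sub-MOLs, and homomorphic images
of the lattices.

By J\'onsson \cite{J60} and von Neumann \cite{vN}, each simple MOL of infinite
height is isomorphic to $\Lat(R)$ for a simple non-artinian $*$-regular ring
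$R$; see \cite[Section 2]{HR99}. Such a ring has no minimal nonzero projections.

A {\em rank function} on a regular ring $S$ is understood to be faithful. It
amounts to a real valued dimension on finitely generated projective modules
which is additive, positive on nonzero modules, and has $\dim S=1$. If $S$ is
$*$-regular, then a matrix and its conjugate transpose have the same rank,
because each such module is a direct sum of modules $eS$ with projections $e$.
A regular ring which is complete in the metric of a rank function is
unit-regular, and a simple unit-regular ring has a rank function
\cite[Chapters 9, 18, 19]{Go}.

An {\em inner product space} is a right vector space $V$ over a division ring
with involution, together with an anisotropic hermitian form. For a finite
dimensional subspace $X$, the subspaces of $X$ form an MOL
$\Lat(X)\cong\Lat(\End X)$. We say that $V$ {\em belongs to} $\cV$ if all these
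$\Lat(X)$ are in $\cV$. A {\em representation} of a $*$-regular ring $R$ in $V$
is a unital embedding $R\to\End V$ under which $r^*$ is the adjoint of $r$.

\begin{lemma}\label{rep}
Let $R$ be simple, non-artinian, and $*$-regular. Then $\Lat(R)\in\cV\fin$ if
and only if $R$ has a representation in a space belonging to $\cV$.
\end{lemma}
\begin{proof}
A representation in $V$ yields the geometric representation $aR\mapsto aV$ of
$\Lat(R)$ \cite[Section 4]{HN}. So $\Lat(R)$ is in the variety generated by the
$\Lat(X)$ \cite[Section 4.1]{HR99}.

Conversely, let $M\in\cV$ be an atomic extension of $\Lat(R)$. By
\cite[Section 3.3]{HR99}, $\Lat(R)$ is geometrically represented in the
projective space of atoms of $M$. Being simple, it is represented in a single
irreducible component. This component has infinite dimension, so it comes from
an inner product space $V$. Each $\Lat(X)$ is an interval $[0,u]$ of $M$, whence
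$V$ belongs to $\cV$. Finally, for simple $R$ with $\Lat(R)$ of height at least
$3$, every representation of the ortholattice $\Lat(R)$ in $V$ is induced by a
representation of $R$ in $V$ \cite[Fact 6.1 and Theorem 6.2]{HN}.
\end{proof}

\subsection{Linear matrices}

Let $\cG$ be a linear space of $n\times m$ matrices over a field $F$. For a
subspace $X\subseteq F^m$ put
\[ \cG X=\sum_{\gamma\in\cG}\gamma X,\qquad \df X=\dim X-\dim\cG X,\qquad
\delta(\cG)=\max_X\df X. \]
We have $\df(X\cap X')+\df(X+X')\geq\df X+\df X'$. Hence there is a least $X$
with $\df X=\delta(\cG)$, which we call the {\em core} of $\cG$.

\begin{theorem}\label{nc}
Let $\gamma_0,\dots,\gamma_t$ span $\cG$, and let $\delta=\delta(\cG)$.
\begin{itemize}
\item[(i)] The matrix $\gamma_0+\sum_{i\geq1}\gamma_ix_i$ has rank $m-\delta$
over the free skew field on any set of variables containing the $x_i$.
\item[(ii)] For some $s\geq1$ there are $Y_i\in M_s(F)$ such that
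$\sum_i\gamma_i\otimes Y_i$ has rank $s(m-\delta)$.
\end{itemize}
\end{theorem}
Part (i) is due to Cohn \cite{Co} and Fortin and Reutenauer \cite{FR}. For (ii)
see Ivanyos, Qiao, and Subrahmanyam \cite{IQS}, or \cite[Section 1]{DM}. The case
of finite $F$ follows from that of its algebraic closure: the core over the
closure is Galois invariant, so $\delta$ does not change, and matrices $Y_i$ over
a finite extension can be regarded as larger matrices over $F$.

The next lemma adapts an argument from the theory of Wong sequences
(cf.\ \cite{IQS}) to rank functions.

\begin{lemma}\label{core}
Let $S$ be a regular $F$-algebra with a rank function. If $K$ is a finitely
generated right submodule of $S^m$ with $\dim K-\dim\cG K\geq\delta(\cG)$, then
$K$ contains the core of $\cG$.
\end{lemma}
\begin{proof}
Take $\Gamma=\sum\gamma_i\otimes Y_i$ as in Theorem~\ref{nc}(ii). Its kernel has
dimension $s\delta$, over $F$ as well as over $S$. It maps $K^s$ into
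$(\cG K)^s$, and the dimensions of these modules differ by at least $s\delta$.
So $K^s$ contains the kernel and $\Gamma K^s=(\cG K)^s$. Therefore
$K^s=\Gamma^{-1}((\cG K)^s)$.

Put $K_0=K\cap F^m$. The space $(\cG K_0)^s$ lies in the image of $\Gamma$ over
$S$, hence in its image over $F$. Its preimage in $(F^m)^s$ has dimension
$s\dim\cG K_0+s\delta$ and is contained in $K_0^s$. Thus $\df K_0\geq\delta$, and
$K_0$ contains the core.
\end{proof}

By Theorem~\ref{nc}(ii), $\delta(\cG)$ is unchanged under extension of the field
$F$. The lemma, with $S$ the larger field, shows that the new core is spanned by
the old one.

For a matrix $T$ with entries in an $F$-vector space $U$, let $\cC(T)$ be the
space of all matrices $\varphi(T)$, where $\varphi:U\to F$ is linear and is
applied entrywise. We call an $(m-1)\times m$ matrix $T$ {\em tight} over $F$ if
\[ \dim\cC(T)X\geq\dim X\quad\mbox{for all proper subspaces }X\subset F^m. \]
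Equivalently, $\delta(\cC(T))=1$ and the core is $F^m$.

\section{The generic representation}

In this section $R$ is a simple $*$-regular ring with center $F$.

\subsection{Linearization}

Choose an $F$-basis $\{1\}\cup B$ of $R$. It identifies the vector space $R$ with
the polynomials of degree at most $1$ in the free algebra $F\langle B\rangle$. We
write $[r]$ for the polynomial corresponding to $r$, and likewise for matrices.
The map $[r]\mapsto[r^*]$ extends to an involution of $F\langle B\rangle$. This
involution preserves full matrices, so it extends to the universal field of
fractions $D$, the free skew field on $B$.

\begin{lemma}\label{lin}
Every finite subset of $D$ lies in the $F$-span of the entries of a column
$d\in D^m$ with the following properties.
\begin{itemize}
\item[(i)] The entries of $d$ are linearly independent over $F$, and $[T]d=0$ for
a matrix $T$ over $R$ which is tight over $F$.
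\item[(ii)] If $Q\in M_m(R)$ and $d^*[Q]d=0$, then $Q=\beta T+T^*\gamma$ with
unique matrices $\beta,\gamma$ over $F$.
\end{itemize}
\end{lemma}
\begin{proof}
Each element of $D$ is an $F$-linear combination of the entries of some
$A^{-1}b$, where $A$ is invertible with entries of degree at most $1$ and $b$ is
a column over $F$ \cite{CR}. Forming block sums, we find one pair $A,b$ which
serves for the whole finite set. The column $e=\binom{A^{-1}b}{1}$ spans the
kernel of $(A,-b)$. Write $e=Pd$, where the entries of $d$ are an $F$-basis of
the span of the entries of $e$, and $P$ is an injective matrix over $F$. Let the
rows of $[T]$ be an $F$-basis of the span of the rows of $(A,-b)P$, and let $n$
be their number.

The kernel of $[T]$ is $dD$, so $\delta(\cC(T))=1$ by Theorem~\ref{nc}(i). If
$\df X=1$, then $XD$ contains a nonzero kernel vector. So $d\in XD$, and $X=F^m$
by independence of the entries of $d$. Since the rows of $T$ are independent,
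$\cC(T)F^m=F^n$. Hence $n=m-1$ and $T$ is tight.

The matrix $[T^*]$ is injective, with image $\{x\in D^m\mid d^*x=0\}$. If
$\beta T+T^*\gamma=0$, then $[T^*]\gamma d=0$. This gives $\gamma d=0$, so
$\gamma=0$ and then $\beta=0$, which proves uniqueness.

For existence, we first show that
\begin{equation}\label{dual}
\dim\cC(T^*)Y>\dim Y\quad\mbox{for all subspaces }0\neq Y\subseteq F^{m-1}.
\end{equation}
The space $N=\cC(T^*)Y$ is nonzero. So its annihilator $N^\circ$ under the
pairing $x^*x'$ is a proper subspace, and $\cC(T)N^\circ\subseteq Y^\circ$.
Tightness gives $m-\dim N\leq m-1-\dim Y$, as claimed.

Now suppose $d^*[Q]d=0$, and put
\[ H=\begin{pmatrix}Q&T^*\\ T&0\end{pmatrix}. \]
As $[Q]d$ is in the image of $[T^*]$, the matrix $[H]$ is singular. So there is
$X\subseteq F^m\oplus F^{m-1}$ such that $X'=\cC(H)X$ has smaller dimension than
$X$. Let $X_1$ be the projection of $X$ to $F^m$, and let $X_2=X\cap F^{m-1}$.
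Then $X'$ projects onto $\cC(T)X_1$ in $F^{m-1}$, and $X'\cap F^m$ contains
$\cC(T^*)X_2$. Hence
\[ 1\leq\dim X-\dim X'\leq(\dim X_1-\dim\cC(T)X_1)+(\dim X_2-\dim\cC(T^*)X_2). \]
By tightness and (\ref{dual}) we get $X_1=F^m$, $X_2=0$, and $X'\cap F^m=0$. Thus
$X=\{(x,-\gamma x)\mid x\in F^m\}$ and $X'=\{(\beta y,y)\mid y\in F^{m-1}\}$ for
suitable $\beta,\gamma$. The inclusion $\cC(H)X\subseteq X'$ says that
$Q-T^*\gamma=\beta T$.
\end{proof}

\subsection{The generic space}

On the right $D$-vector space $G(R)=R\otimes_FD$ define a hermitian form by
\[ \langle r\otimes x,\ r'\otimes x'\rangle=x^*[r^*r']x'. \]

\begin{proposition}\label{gen}
$G(R)$ is an inner product space, and left multiplication is a representation of
$R$ in $G(R)$.
\end{proposition}
\begin{proof}
Only anisotropy needs an argument. Let $v=\sum r_j\otimes d_j$ with $d$ and $T$
as in Lemma~\ref{lin}, and suppose $\langle v,v\rangle=0$. Put $Q=r^*r$, where
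$r$ is the row of the $r_j$. Since $Q=Q^*$, existence and uniqueness in the lemma
give $Q=\gamma^*T+T^*\gamma$.

Let $K=\ker\gamma\subseteq F^m$. For $x\in K$ we have $(rx)^*(rx)=x^*Qx=0$. Hence
$rx=0$ and $\gamma^*Tx=Qx=0$. So $\cC(T)K$ lies in $\ker\gamma^*$, which has
dimension $\dim K-1$. By tightness $K=F^m$, and therefore $r=0$.
\end{proof}

This can be seen as a noncommutative relative of the Amer--Brumer theorem on
pairs of quadratic forms \cite{Bru}.

\section{Quadratic equations over simple $*$-regular rings}

In this section $S$ is a simple non-artinian $*$-regular ring with center $Z$,
and ``linear'' means $Z$-linear.

\subsection{Passing to small projections}

\begin{lemma}\label{sep}
Let $e_0,\dots,e_k$ be nonzero projections and $A\subseteq S$ finite. There are a
projection $f\neq0$ and $g_i\in e_iSf$ such that $g_i^*g_i$ is invertible in
$fSf$ and $g_i^*Ag_j=0$ for $i\neq j$.
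\end{lemma}
\begin{proof}
Given $a\in S$ and nonzero projections $e,e'$, we find nonzero projections
$p\leq e$ and $p'\leq e'$ with $pap'=0$. If left multiplication by $ea$ is not
injective on $e'S$, choose $p'$ in its kernel and $p=e$. Otherwise take any
$0<p'<e'$. Then $eap'S$ is properly contained in $eS$, and we let $pS$ be its
orthocomplement in $eS$.

Repeating this, we obtain nonzero projections $p_i\leq e_i$ with $p_iAp_j=0$ for
$i\neq j$. Put $f_{-1}=1$. Successively choose $0\neq x_i\in p_iSf_{i-1}$, and let
$f_i\leq f_{i-1}$ be the projection with $Sx_i=Sf_i$. For $f=f_k$ and $g_i=x_if$
we have $Sg_i^*g_i=Sg_i=Sf$.
\end{proof}

The idea of the following lemma goes back to Martindale \cite{Ma}.

\begin{lemma}\label{scal}
Let $\Sigma$ be a finite dimensional $Z$-space, $\kappa:\Sigma\to S$ linear, and
$\kappa(\sigma)\neq0$. There are $r,s\in S$, a projection $e\neq0$, and a linear
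$\lambda:\Sigma\to Z$ with $\lambda(\sigma)=1$ such that
$r\kappa(\tau)s=\lambda(\tau)e$ for all $\tau\in\Sigma$.
\end{lemma}
\begin{proof}
Among all $r,s$ with $a=r\kappa(\sigma)s\neq0$, choose a pair for which
$N=r\kappa(\Sigma)s$ has least dimension. Let $0\neq b\in N$. By minimality,
$r'bs'=0$ implies $r'as'=0$. Hence $as'\in bs'S$ for all $s'$. With $p=bb^+$ and
$w=ab^+$ it follows that $a=wb$, that $w\in pSp$, and that $wx\in xS$ for all
$x\in pS$.

Taking for $x$ an idempotent $u\in pSp$ and then $p-u$, we see that $w$ commutes
with $u$. The simple ring $pSp$ has an idempotent $u\neq0,p$, and so it is
generated by idempotents. Indeed, it is generated by $uS(p-u)$ and $(p-u)Su$,
whose elements are differences of idempotents. Thus $w$ is in the center of
$pSp$, which is $Zp$. This shows $N=Za$. Now replace $s$ by $sa^+$ and put
$e=aa^+$.
\end{proof}

\subsection{Zeros of systems}

The following definitions are chosen so as to cover characteristic $2$. A
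{\em system} in $m$ variables is a finite dimensional $Z$-space $\Sigma$ with a
semilinear involution $\sigma\mapsto\sigma^*$ and a linear map
$\sigma\mapsto q_\sigma\in M_m(S)$. Its {\em polar matrices} are
\[ h_\sigma=q_\sigma+(q_{\sigma^*})^*. \]
For linear $\theta:\Sigma\to S$ define the linear map $\theta^\dagger$ by
$\theta^\dagger(\sigma)=\theta(\sigma^*)^*$. We write $\theta\equiv\theta'$ if
$\theta-\theta'=\eta-\eta^\dagger$ for some linear $\eta$. For a column
$y\in S^m$ let $\theta_y(\sigma)=y^*q_\sigma y$, and call $y$ a {\em zero} of
$\Sigma$ if $\theta_y\equiv0$.

If $y$ is a zero, then so is $ys$ for each $s\in S$, and
$y^*h_\sigma y=(\theta_y+\theta_y^\dagger)(\sigma)=0$. For all columns $y,p$ we have
\begin{equation}\label{polar}
\theta_{y+p}\ \equiv\ \theta_y+\theta_p+(\sigma\mapsto y^*h_\sigma p).
\end{equation}
A {\em subsystem} is a subspace of $\Sigma$ closed under the involution. We call
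a system {\em anisotropic} if all of its zeros are in the radical, that is, if
$h_\sigma p=0$ for each $\sigma$ and each zero $p$.

\begin{theorem}\label{alt}
Suppose that $\Sigma$ has no nonzero anisotropic subsystem. Then for each nonzero
row $b\in S^{1\times m}$ there is a zero $y$ of $\Sigma$ with $by\neq0$.
\end{theorem}
As with Eichler transformations, we correct the values of the forms by adding an
isotropic vector. This turns quadratic equations into linear ones.

\begin{proof}
We use induction on $\dim\Sigma$, the case $\Sigma=0$ being trivial. For
$\Sigma\neq0$ put
\[ \Sigma_1=\{\sigma\mid h_\sigma p=0\mbox{ for all zeros $p$ of }\Sigma\},\qquad
\Sigma_0=\Sigma_1\cap\Sigma_1^*. \]
Since $\Sigma$ is not anisotropic, $\Sigma_0$ is a proper subsystem, and the
inductive hypothesis applies to it.

Let $\sigma\notin\Sigma_1$, and let $p$ be a zero of $\Sigma$ with
$h_\sigma p\neq0$. Applying the inductive hypothesis to the row $(h_\sigma p)^*$,
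we get a zero $y$ of $\Sigma_0$ with $y^*h_\sigma p\neq0$. By Lemma~\ref{scal}, we
may multiply $y$ and $p$ on the right so that $y^*h_\tau p=\lambda(\tau)e$ for all
$\tau$, where $\lambda(\sigma)=1$. Clearly $\lambda$ vanishes on $\Sigma_1$. In
this way we obtain, for $1\leq i\leq k$, zeros $y_i$ of $\Sigma_0$, zeros $p_i$ of
$\Sigma$, and projections $e_i\neq0$ with
\[ y_i^*h_\tau p_i=\lambda_i(\tau)e_i, \]
such that the $\lambda_i$ span the annihilator of $\Sigma_1$. Also choose a zero
$y_0$ of $\Sigma_0$ with $by_0\neq0$, and let $e_0$ be the projection with
$Sby_0=Se_0$.

Apply Lemma~\ref{sep} to $e_0,\dots,e_k$ and the set of all
\[ u^*q_\tau w,\qquad u^*h_\tau w,\qquad u^*b^*bw, \]
where $u,w$ are among the $y_i$ and $p_i$, and $\tau$ runs through a basis of
$\Sigma$. With $s_i\in fSf$ still to be chosen, put
\[ y=\sum_{i=0}^ky_ig_i,\qquad p=\sum_{i=1}^kp_ig_is_i. \]
Terms involving two different indices vanish. So $y$ is a zero of $\Sigma_0$ and
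$p$ is a zero of $\Sigma$. Further, $by_0g_0\neq0$ and
$(by_0g_0)^*by=(by_0g_0)^*(by_0g_0)$, whence $by\neq0$. Finally,
\[ y^*h_\tau p=\sum_{i=1}^k\lambda_i(\tau)\,g_i^*g_i\,s_i. \]
By choosing the $s_i$, we can make this equal to any linear map $\Sigma\to fSf$
which vanishes on $\Sigma_1$.

The map $\theta_y$ has values in $fSf$. Since $y$ is a zero of $\Sigma_0$, there
is a linear $\eta:\Sigma\to fSf$ such that $\theta_y-(\eta-\eta^\dagger)$ vanishes
on $\Sigma_1\cap\Sigma_1^*$. Write this difference as $\psi_1+\psi_2$, where the
$\psi_j$ have values in $fSf$, $\psi_1$ vanishes on $\Sigma_1$, and $\psi_2$
vanishes on $\Sigma_1^*$. Then $\theta_y\equiv\psi_1+\psi_2^\dagger$, and the
right hand side vanishes on $\Sigma_1$. Choose the $s_i$ so that
$y^*h_\tau p=-(\psi_1+\psi_2^\dagger)(\tau)$. By (\ref{polar}), $y+p$ is a zero of
$\Sigma$. As $by\neq0$, the row $b$ does not annihilate both of the zeros $p$ and
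$y+p$.
\end{proof}

\subsection{The system of a tight matrix}

\begin{theorem}\label{tight}
Assume that $S$ has a rank function. Let $T$ be an $(m-1)\times m$ matrix over
$S$ which is tight over $Z$, and let $0\neq b\in S^{1\times m}$. Then there is
$y\in S^m$ such that
\[ by\neq0\quad\mbox{and}\quad y^*(\beta T+T^*\gamma)y=0
\mbox{ for all matrices $\beta,\gamma$ over }Z. \]
\end{theorem}
\begin{proof}
Let $\Sigma$ consist of all pairs $\sigma=(\beta,\gamma)$ with
$\beta\in Z^{m\times(m-1)}$ and $\gamma\in Z^{(m-1)\times m}$. Put
$\sigma^*=(\gamma^*,\beta^*)$ and $q_\sigma=\beta T$, so that
$h_\sigma=\beta T+T^*\gamma$. By Theorem~\ref{alt} it suffices to show that each
anisotropic subsystem $\Sigma'$ is zero.

Let $\cG$ be the space of second components of $\Sigma'$. The first components
then form $\cG^*$. Put $\delta=\delta(\cG)$, let $C$ be the core of $\cG$, and let
$c=\dim C$.

{\em Step 1: $h_\sigma C=0$ for all $\sigma\in\Sigma'$.} Let the columns of $J$
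and $P$ be bases of $C$ and $\cG C$, respectively. For
$\sigma=(\beta,\gamma)\in\Sigma'$ define $\gamma_1,\beta_1$ by $\gamma J=P\gamma_1$
and $\beta^*J=P\beta_1^*$. With the $(c-\delta)\times c$ matrix $T_1=P^*TJ$ we have
\[ J^*q_\sigma J=\beta_1T_1,\qquad J^*h_\sigma J=\beta_1T_1+T_1^*\gamma_1. \]
The $\gamma_1$ form a space $\cG_1$ with $\delta(\cG_1)=\delta$ and core $Z^c$.

Let $K=\ker T_1\subseteq S^c$. For $x\in K$, the column $Jx$ is a zero of
$\Sigma'$. By anisotropy $h_\sigma Jx=0$, and so $T_1^*\gamma_1x=0$. Thus
$\cG_1K\subseteq\ker T_1^*$. Since $T_1$ and $T_1^*$ have the same rank,
$\dim\ker T_1^*=\dim K-\delta$. Lemma~\ref{core} gives $Z^c\subseteq K$. Therefore
$h_\sigma J=0$.

{\em Step 2: $\cG=0$.} Let $(\beta_i,\gamma_i)$ be a basis of $\Sigma'$, and let
$Z'$ be an infinite extension field of $Z$. For $Y_i\in S'=M_s(Z')$ consider the
matrices
\[ \Gamma=\sum_i\gamma_iY_i,\qquad \Delta=\sum_i\beta_iY_i \]
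over $S'$, which carries the normalized rank. Choose $s$ as in
Theorem~\ref{nc}(ii). By that theorem and its conjugate transpose, each of
$\Gamma$ and $\Delta$ has rank at least $m-\delta$ on a nonempty Zariski open set
of tuples $(Y_i)$. Fix a tuple in both sets.

The matrix $\Gamma$ maps $CS'$ into $(\cG C)S'$, whose dimension is smaller by
$\delta$. Hence $N=\ker\Gamma$ has dimension exactly $\delta$ and lies in $CS'$.
For linear $\varphi:S\to Z$, Step 1 gives
$(\beta_i\varphi(T)+\varphi(T^*)\gamma_i)C=0$. Consequently,
\[ (\Delta\,\varphi(T)+\varphi(T^*)\,\Gamma)\,CS'=0. \]
So $\cC(T)N$ lies in $\ker\Delta$, which has dimension at most
$(m-1)-(m-\delta)=\delta-1$. Since $T$ is tight, Lemma~\ref{core} yields
$N=(S')^m$. Thus $\delta=m$, which means $\cG=0$ and $\Sigma'=0$.
\end{proof}

\section{Equational theory}

\subsection{Transfer of identities}

\begin{lemma}\label{trans}
Let $V$ be an inner product space and $\cV$ a variety of MOLs. Assume that for
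each finite $Y\subseteq V$ and $0\neq v\in Y$ there are a $*$-regular ring $S$
with $\Lat(S)\in\cV$ and an additive map $\Phi$ from the subgroup generated by
$Y$ into $S$ such that
\[ \Phi(v)\neq0,\qquad \Phi(w)^*\Phi(w')=0\ \mbox{ for all }w\perp w'\mbox{ in }Y. \]
Then $V$ belongs to $\cV$.
\end{lemma}
\begin{proof}
Otherwise an orthoimplication valid in $\cV$ fails in some $\Lat(X)$. So we have
subspaces with $X_{2i-1}\perp X_{2i}$ and a vector $0\neq v\in f(X_1,\dots,X_{2n})$.
Follow the term $f$ down to its variables, starting with $v$. At a meet keep the
vector, and at a join write it as a sum of vectors from the values of the two
subterms. Let $Y$ be the set of vectors which occur, and take $S$ and $\Phi$ for
$Y$ and $v$. Let $I_j$ be the right ideal generated by $\Phi(Y\cap X_j)$. Then
$I_{2i-1}\perp I_{2i}$, and induction over subterms gives
$\Phi(v)\in f(I_1,\dots,I_{2n})$. So the orthoimplication fails in $\Lat(S)$, a
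contradiction.
\end{proof}

\subsection{From a representation to a rank ring}

In a given representation, the center of $R$ need not act by scalars. We deal
with this by compressing $R$ to subspaces which are almost invariant under the
center. Such F\o lner subspaces and the associated rank ultraproducts are
familiar from the theory of amenable algebras; see Elek \cite{El}.

\begin{proposition}\label{model}
Let $R$ be a simple non-artinian $*$-regular ring with center $F$, represented in
a space $V$ which belongs to $\cV$. Let $W,U\subseteq R$ be finite dimensional
$F$-subspaces. Then there is a simple non-artinian $*$-regular ring $S$ with a
rank function, with $\Lat(S)\in\cV$, and with center $Z$ containing $F$ as a
$*$-subfield, and there are $F$-linear maps $\iota:W\to S$ and $\rho:R\to S$
such that
\begin{itemize}
\item[(i)] $\rho(r^*)=\rho(r)^*$ for $r\in R$, and
$\iota(r)^*\iota(r')=\rho(r^*r')$ for $r,r'\in W$;
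\item[(ii)] $\rho$ maps an $F$-basis of $U$ to a $Z$-independent family.
\end{itemize}
\end{proposition}
\begin{proof}
Let $u_1,\dots,u_t$ be a basis of $U$. As a bimodule over itself, $R$ is simple
with endomorphism ring $F$. So the Density Theorem provides finitely many
$p_{j\alpha},q_{j\alpha}\in R$ with
\begin{equation}\label{dens}
\sum_\alpha p_{j\alpha}^*\,u_l\,q_{j\alpha}=\delta_{jl}\qquad(1\leq j,l\leq t).
\end{equation}
Let $A\subseteq R$ be a finite set containing these elements, a basis of $W$,
and $1$.

Consider pairs $i=(\Lambda,k)$ with finite $\Lambda\subseteq F$ and $k\geq1$,
ordered componentwise. Given $i$, choose nonzero matrix units $e_{ab}\in R$,
$1\leq a,b\leq k!$, whose diagonal need not sum to $1$. For instance, take
$e_{ab}=g_ag_b^+$ with pairwise orthogonal $g_a$ from Lemma~\ref{sep}. Choose
$0\neq v\in e_{11}V$. Let $Y_n$ be the subspace of $V$ spanned by the $\mu v$,
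where $\mu$ is a product of at most $n$ elements of $\Lambda$. Since $F$ is
commutative, $\dim Y_n$ grows at most polynomially. So we can fix $n$ with
$\dim Y_{n+1}\leq(1+1/k)\dim Y_n$. Put
\[ X_0=\bigoplus_a e_{a1}Y_n,\qquad X_1=\sum_{r\in A}rX_0,\qquad
X_2=\sum_{r\in A}rX_1, \]
and let $P_j$ be the orthogonal projection of $V$ onto $X_j$. For
$\lambda\in\Lambda$, the codimension of $X_j$ in $X_j+\lambda X_j$ is at most
$|A|^2\dim X_0/k$. This bounds the rank of $(1-P_j)\lambda P_j$. Taking adjoints,
we obtain
\begin{equation}\label{comm}
\operatorname{rank}(\lambda P_j-P_j\lambda)\leq\frac{2|A|^2}{k}\dim X_2
\quad\mbox{if }\lambda,\lambda^*\in\Lambda.
\end{equation}

Fix an ultrafilter on the set of pairs which contains all sets
$\{i'\mid i'\geq i\}$. Let $M$ be the quotient of $\prod_i\End X_2$ by the ideal
of families whose normalized ranks tend to $0$. Then $M$ is $*$-regular,
$\Lat(M)\in\cV$, and $M$ has a rank function. Being a metric ultraproduct, $M$ is
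complete.

Let $\pi_j\in M$ be the class of the $P_j$. For $r\in R$ let $\bar r$ be the class
of the compressions $P_2rP_2$. The map $r\mapsto\bar r$ is additive and preserves
$1$ and the involution. By (\ref{comm}),
\[ \bar\lambda\,\bar r=\overline{\lambda r}=\bar r\,\bar\lambda,\qquad
\bar\lambda\pi_j=\pi_j\bar\lambda\qquad(\lambda\in F,\ r\in R). \]
So we may identify $F$ with a $*$-subfield of $M$, and its centralizer $S_0$
contains all $\bar r$ and $\pi_j$. The $*$-subring $S_0$ is closed under
Moore--Penrose inversion and under limits. Hence it is $*$-regular and complete,
and so it is unit-regular. Let $S$ be a simple quotient of $S_0$. Then $S$ has a
rank function, $\Lat(S)\in\cV$, and $F$ lies in the center $Z$ of $S$. We keep the
notation for images in $S$.

Since $X_2=\sum_{r,r'\in A}rr'X_0$, the elements $\bar r\,\bar r'\pi_0$ generate
$M$ as a right ideal. By regularity of $S_0$ they also generate $S_0$. Hence
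$\pi_0\neq0$ in $S$.

Next, fix $N\geq1$. For $k\geq N$, suitable sums of the $e_{ab}$ form $N\times N$
matrix units $\varepsilon_{ab}\in R$ which leave $X_0$ invariant and whose
diagonal sum is the identity on $X_0$. The classes of the $\varepsilon_{ab}P_0$
are matrix units with diagonal sum $\pi_0$, and they lie in $S_0$ by
(\ref{comm}). So $S$ has $N$ nonzero orthogonal idempotents. As $N$ was
arbitrary, $S$ is not artinian.

Define $\iota(r)=\bar r\pi_1$ and $\rho(r)=\pi_1\bar r\pi_1$. These maps are
$F$-linear, and $\rho$ preserves the involution. For $r\in A$ we have
$P_2rP_1=rP_1$. So the second equation in (i) holds on a basis of $W$, and hence
on $W$. For $r\in A$ we also have $P_1rP_0=rP_0$. Therefore (\ref{dens}) gives
\[ \sum_\alpha\pi_0\,\bar p_{j\alpha}^{\,*}\,\rho(u_l)\,\bar q_{j\alpha}\,\pi_0
=\delta_{jl}\,\pi_0. \]
If $\sum z_l\rho(u_l)=0$ with $z_l\in Z$, it follows that $z_j\pi_0=0$ and so
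$z_j=0$ for all $j$. This is (ii).
\end{proof}

\subsection{The least atomic extension}

\begin{theorem}\label{key}
Let $R$ be a simple non-artinian $*$-regular ring and $\cV$ a variety of MOLs.
Then $\Lat(R)\in\cV\fin$ if and only if $G(R)$ belongs to $\cV$.
\end{theorem}
\begin{proof}
If $G(R)$ belongs to $\cV$, use Proposition~\ref{gen} and Lemma~\ref{rep}.

Conversely, let $\Lat(R)\in\cV\fin$. By Lemma~\ref{rep}, $R$ is represented in a
space belonging to $\cV$. We verify the hypothesis of Lemma~\ref{trans} for a
finite set $Y\subseteq G(R)$ and $0\neq v\in Y$. Choose $d$ and $T$ as in
Lemma~\ref{lin}, and a finite dimensional $F$-subspace $W\subseteq R$, such that
$Y\subseteq\bigoplus_jW\otimes d_j$. Let $U$ be spanned by the entries of $T$ and
the products $r^*r'$ with $r,r'\in W$. Take $S,\iota,\rho$ from
Proposition~\ref{model}.

By (ii) of that proposition, the $Z$-space $\cC(\rho(T))$ is the $Z$-span of
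$\cC(T)$. So $\rho(T)$ is tight over $Z$, by the remark following
Lemma~\ref{core}. Also, $\iota$ is injective, because
$\iota(r)^*\iota(r)=\rho(r^*r)$ and $\rho$ is injective on $U$. Thus, if
$v=\sum a_j\otimes d_j$, the row $b=(\iota(a_j))_j$ is nonzero. Choose $y\in S^m$
for $\rho(T)$ and $b$ by Theorem~\ref{tight}, and define
\[ \Phi\Big(\sum_jr_j\otimes d_j\Big)=\sum_j\iota(r_j)y_j\qquad(r_j\in W). \]
This map is additive, and $\Phi(v)=by\neq0$.

Let $w=\sum r_j\otimes d_j$ and $w'=\sum r_j'\otimes d_j$ be orthogonal, and put
$Q=(r_i^*r_j')_{i,j}$. Then $d^*[Q]d=0$, so $Q=\beta T+T^*\gamma$ by
Lemma~\ref{lin}. Hence
\[ \Phi(w)^*\Phi(w')=y^*\rho(Q)y=y^*(\beta\rho(T)+\rho(T)^*\gamma)y=0. \]
By Lemma~\ref{trans}, $G(R)$ belongs to $\cV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cW$ be the variety generated by the finite dimensional simple members of
$\Var(L)$ together with all $\Lat(X)$, where $X$ is a finite dimensional subspace
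of some $G(R)$ such that $\Lat(R)\in\Var(L)$ is simple of infinite height. Then
$\cW=\cW\fin$. By Theorem~\ref{key}, $\cW$ contains all simple members of
$\Var(L)$, and hence it contains $L$. By Theorem~\ref{known}(iii), $L$ has an
atomic extension $L^+\in\cW$.

Clearly (3) implies (2), and (2) implies (1) by Theorem~\ref{known}(iii). If (1)
holds, then $\Var(L)\subseteq\cV\fin$. By Theorem~\ref{key}, all generators of
$\cW$ then lie in $\cV$, and so does $L^+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{meet}]
Let $\cV=\bigcap_i\cV_i$, where each $\cV_i$ is generated by its finite
dimensional members, and let $L\in\cV$. By Theorem~\ref{main}, $L^+\in\cV_i$ for
every $i$. So $L^+\in\cV$, and $L\in\cV\fin$. Closure under joins is obvious.
\end{proof}

\subsection{Extensions within the variety}

For a prime field $k$, let $L_n(k)$ be the MOL of subspaces of
$k(t_1,\dots,t_n)^n$ under the bilinear form $\sum t_ix_iy_i$. Comparison of
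leading monomials shows that this form is anisotropic. For $n=3$, the following
is the part of Bruns's conjecture \cite{Br} which concerns simple MOLs of
infinite height.

\begin{proposition}\label{diag}
If $R$ is a simple non-artinian $*$-regular ring with prime field $k$, then
$L_n(k)\in\Var(\Lat(R))$ for all $n$.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{trans} with $S=R$. After clearing denominators, $Y$ lies in
the $k$-span of distinct vectors $w_1,\dots,w_N$, each a monomial times a unit
vector. Each $\mu_{ab}=\langle w_a,w_b\rangle$ is zero or a monomial with
$\mu_{ab}^2=\mu_{aa}\mu_{bb}$, and the $\mu_{aa}$ are distinct. Number the vectors
so that the $\mu_{aa}$ increase lexicographically. Then $\mu_{cc}\neq\mu_{ab}$
whenever $a,b\leq c$ and $(a,b)\neq(c,c)$.

By induction on $c$ we construct a projection $f\neq0$, elements
$v_1,\dots,v_c\in Rf$, and a $k$-linear map $\varphi$ from $k[t_1,\dots,t_n]$ to
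the hermitian elements of $fRf$, such that $(s_a)\mapsto\sum v_as_a$ is injective
on $(fR)^c$ and $v_a^*v_b=\varphi(\mu_{ab})$ for $a,b\leq c$. For $c=0$ take $f=1$
and $\varphi=0$.

For the inductive step choose a projection $0<f'<f$. By injectivity, the right
ideal $\sum v_af'R$ is proper, so some $0\neq z\in Rf'$ is orthogonal to it. Let
$f''$ be the projection with $Rz=Rf''$, and replace $f,v_a,\varphi$ by
$f'',v_af'',f''\varphi f''$. The matrix $(v_a^*v_b)$ over $fRf$ is injective and
hermitian, hence invertible. So there is $v_{c+1}=z+\sum v_as_a$, with
$s_a\in fRf$, such that $v_a^*v_{c+1}=\varphi(\mu_{a,c+1})$ for $a\leq c$.
Injectivity persists, since $z$ is orthogonal to the $v_a$ and $Rz=Rf$. Finally,
redefine $\varphi$ at the single monomial $\mu_{c+1,c+1}$ to be $v_{c+1}^*v_{c+1}$.

For $c=N$, the $k$-linear map with $\Phi(w_a)=v_a$ is injective and satisfies
$\Phi(w)^*\Phi(w')=\varphi(\langle w,w'\rangle)$.
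\end{proof}

\begin{corollary}\label{within}
$\Var(L^+)=\Var(L)$ holds in each of the following cases.
\begin{itemize}
\item[(i)] The finite dimensional simple members of $\Var(L)$ have bounded height.
\item[(ii)] $L=\Lat(R)$, where $R$ is simple and has a rank function.
\end{itemize}
\end{corollary}
\begin{proof}
By Theorem~\ref{main} it suffices to show $L\in\Var(L)\fin$. In case (i),
Proposition~\ref{diag} excludes simple members of infinite height, and
Theorem~\ref{known}(ii) applies. In case (ii) we may assume that $R$ is not
artinian. Then the proof of Theorem~\ref{key}, with $S=R$ and identity maps in
place of Proposition~\ref{model}, shows that $G(R)$ belongs to $\Var(L)$.
\end{proof}

\section{Discussion}

Theorem~\ref{main} reduces the question of \cite{HR99,H24} about extensions within
a variety to a single candidate, but does not answer it.

\begin{problem}
Does $\Var(L^+)=\Var(L)$ hold for every MOL $L$?
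\end{problem}
By Theorem~\ref{key}, this asks whether $G(R)$ belongs to $\Var(\Lat(R))$ for every
simple non-artinian $*$-regular ring $R$. As in Corollary~\ref{within}(ii), the
answer would be positive if the rank function could be omitted from
Theorem~\ref{tight}. Theorem~\ref{alt} does not need it. It is used only in
Step~1, to compare the kernels of $T_1$ and $T_1^*$.

The entries of the column $y$ in Theorem~\ref{tight} generate a right ideal $eS$,
with $e$ a nonzero projection, such that the matrix $eTe$ is not injective on
$(eS)^m$. This suggests a test question.

\begin{problem}
Let $(a_{ij})$ be an $n\times m$ matrix over a nonzero $*$-regular ring $R$, where
$n<m$. Is there a projection $e\neq0$ such that $(ea_{ij}e)$ is not injective on
$(eR)^m$?
\end{problem}
For $n=1$ the answer is yes. Either $a_{11}$ is invertible and $e=1$ will do, or
$a_{11}$ is annihilated on one side by a projection $e\neq0$. We have not been
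able to decide the case $n=2$, $m=3$.

\end{document}
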